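# Maintaining the volume of a union against an adaptive adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimating the volume of a union of objects is a classic problem that contains DNF counting and Klee's measure problem as special cases. In the standard oracle model, an object can report its volume, produce a random point, and test membership. A $(1\pm\epsilon)$-estimate can be maintained under $n$ insertions and deletions in polylogarithmic time per update, provided that the updates are fixed in advance. If the updates may depend on earlier estimates, known generic techniques need about $\sqrt n$ time per update.

We give a randomized algorithm that is correct against such an adaptive adversary with probability $1-\delta$ and uses $\epsilon^{-2}\log^{O(1)}(n/(\epsilon\delta))$ amortized time per update. Up to the logarithmic factor, this matches the lower bound for a static input. We also show that the algorithm has to keep its samples secret: an adversary that sees the oracle calls can force $\Omega(n)$ amortized time.

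## 1 Introduction

Estimating the volume of a union is one of the oldest uses of sampling in algorithm design. Its applications include network reliability [1], DNF counting [2], Klee's measure problem [3], and probabilistic databases [4].

These applications share a model due to Karp and Luby [1]. We may ask an object for its volume, for a uniformly random point, or whether it contains a given point. A $(1\pm\epsilon)$-approximation for $n$ objects takes $O(n/\epsilon^2)$ such calls [2], and this is optimal [5].

In the dynamic version, objects are inserted and deleted. Bhore, Bringmann, Chan, and Wang [6] recently solved this version in $O(\epsilon^{-2}\log^5(n/\epsilon))$ expected amortized time per update.

Their analysis fixes the updates in advance. This excludes many natural uses. For example, a local search for a maximum coverage problem looks at the current estimate to decide which object to swap next, so its updates depend on the samples held by the data structure. The best bound that we know against such an *adaptive adversary* comes from applying the transformation of Beimel et al. [7] to [6], and it grows as $\sqrt n$ per update.

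We close this gap. Our algorithm reports all $n$ estimates correctly with probability $1-\delta$ against any adaptive adversary, in

$$\frac{1}{\epsilon^{2}}\,\log^{O(1)}\frac{n}{\epsilon\delta}$$

amortized time per update (Corollary 5.1). By the static lower bound [5], only the logarithmic factor can be improved.

The starting point is the cost of a sample point. To learn how many objects cover the point, we must test all of them. To learn how this number changed during the last $2^i$ updates, we need only $2^i$ tests. Samples that use only recent history can therefore be replaced often. We encode the current state as a vector whose squared norm is the volume, and we split it into one vector per time scale. Each vector has secret samples, which give a nonzero answer only when the vector appears to be correlated with the latest change. We then make a *correction*, moving a small part of the vector to a shorter time scale. Corrections are rare, so the samples reveal little. This outline is adapted from the robust streaming algorithms of Gribelyuk et al. [8, 9, 10].

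Those algorithms use linear sketches, which the oracles do not provide. We have to sample the corrected vectors directly, although they may be spread over a region about $\epsilon^{-2}$ times larger than the union. Our main technical tool is a damping rule that makes the corrections add up as if they were orthogonal, without undoing their progress. The rule lets us sample cheaply with density proportional to the squared length of a vector. It also yields a Chernoff bound for a sample whose density grows with the corrections.

Finally, we study adversaries that also see the oracle calls. Against them, recomputing from scratch is essentially optimal.

Section 2 defines the problem. Section 3 describes the algorithm in terms of an abstract sampler, and Section 4 proves its accuracy. Section 5 implements the sampler and bounds the running time. The lower bound is in Section 6, related work in Section 7, and closing remarks in Section 8.

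## 2 Preliminaries and problem definition

Let $(\Omega,\mu)$ be a measure space. An *object* is a measurable set of finite positive volume, accessed through the three oracle calls above. An oracle call, an operation on real numbers, and drawing a uniform random real each take unit time. As in [6], an object is given as a pointer to its oracle, and we may store the pointer. We also use stored pointers after the object has been deleted.

**Problem 2.1.** Starting with no objects, an adversary makes at most $n$ updates. Each update inserts an object or deletes a live one, after which we report an estimate of $\mu(U)$, where $U$ is the union of the live objects. The adversary is computationally unbounded and sees all earlier estimates, but not our random bits or oracle calls. With probability at least $1-\delta$, every estimate must have error at most $\epsilon\mu(U)$.

We assume $0<\epsilon,\delta\le 1/2$. For a sufficiently large absolute constant $C$, define

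$$\ell=\Big\lceil C\log\frac{n}{\epsilon\delta}\Big\rceil,\qquad \theta=\frac{\epsilon}{240\ell^3},\qquad \eta=\frac\theta4,\qquad \phi=\frac{\eta^2}{\ell^2},\qquad M=\frac{\ell^{30}}{\eta^2}.$$

The notation $\tilde O$ hides a fixed power of $\ell$.

A *Poisson sample with density* $\lambda(x)$ is a Poisson point process with intensity $\lambda\,d\mu$. Pooling independent Poisson samples adds their densities. Keeping each point $x$ independently with probability $p(x)$ multiplies the density by $p$.

**Lemma 2.1 (Chernoff bounds).** Let $S$ be a Poisson point process with finite intensity measure $\Lambda$.

(a) With probability at least $1-2e^{-\ell}$ we have $\big|\sqrt{|S|}-\sqrt{\mathbb E|S|}\big|\le\sqrt\ell$.

(b) If $|F|\le B$ and $\int F^2\,d\Lambda\le\sigma^2$, then

$$\Pr\Big(\Big|\sum_{x\in S}F(x)-\int F\,d\Lambda\Big|\ge a\Big)\le 2\exp\Big(-\frac{a^2}{2\sigma^2+Ba}\Big).$$

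*Proof.* Both are standard consequences of $\log\mathbb E\exp\sum_{x\in S}F(x)=\int(e^F-1)\,d\Lambda$ [11]. Part (b) is Bernstein's inequality. For (a), the Chernoff exponent at $k$ for mean $\lambda$ is $k\log(k/\lambda)-k+\lambda\ge(\sqrt k-\sqrt\lambda)^2$. ∎

We call a sample *typical* if it satisfies the inequality in (a). A typical sample has at most $2\mathbb E|S|+2\ell$ points.

We use the intervals of a Fenwick tree [12]. For $t\ge1$, let $2^{\nu(t)}$ be the largest power of two dividing $t$, and put

$$a(t)=t-2^{\nu(t)},\qquad J_t=\{a(t)+1,\dots,t\},$$

$$\mathrm{ch}(t)=\{t-2^i\mid 0\le i<\nu(t)\},\qquad \mathrm{dec}(t)=\{t,a(t),a(a(t)),\dots\}\setminus\{0\}.$$

The intervals $J_u$ with $u\in\mathrm{ch}(t)$ partition $J_t\setminus\{t\}$, and those with $u\in\mathrm{dec}(t)$ partition $\{1,\dots,t\}$. For $t\le n$, both index sets have fewer than $\ell$ elements. Any two of the intervals $J_1,\dots,J_n$ are nested or disjoint, and every integer lies in at most $\ell$ of them.

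A *level-$i$ block* is a set $\{s+1,\dots,s+2^i\}$ whose *start* $s$ is a multiple of $2^i$. In particular, $J_t$ is a block of level $\nu(t)$.

## 3 The algorithm

We first describe the algorithm without saying how its samples are drawn.

### 3.1 Fixing the scale

The main part of the algorithm solves a normalized problem. Updates arrive in at most $n$ batches, which may be empty, and *step* $t$ processes batch $t$. We are promised that the union $U_t$ after each batch has volume at most $1$. We must output $E_t$ with $|E_t-\mu(U_t)|\le\epsilon/8$.

To solve Problem 2.1, we keep a copy of this algorithm for each $V\in\{2^k\mid k\in\mathbb Z\}$, created when first needed. Copy $V$ measures volumes in units of $V$ and receives the updates of objects with volume in $(\epsilon V/(8n),V]$. It buffers them until it is asked for an estimate, and then treats them as one batch.

If no object is live after an update, we report $0$. Otherwise, let $v$ be the largest volume of a live object, and let $V$ be the smallest power of two with $V\ge nv$. We ask copy $V$ for an estimate $E$. If $E\ge3/8$, we report $VE$. If not, we halve $V$ and repeat.

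The rest of this section describes a single copy.

### 3.2 States as vectors

Let $c_t(x)$ be the number of live objects containing $x$ after batch $t$. Let $\mathbf e_0,\mathbf e_1,\dots$ be orthonormal, and define

$$P_t(x)=(\mathbf e_{c_t(x)}-\mathbf e_0)/\sqrt2 .$$

A *vector* is a linear combination of the functions $P_t$, stored formally. We write $|X|$ and $X\cdot Y$ for the pointwise length and inner product, and we put $\langle X,Y\rangle=\int X\cdot Y\,d\mu$ and $\|X\|^2=\langle X,X\rangle$.

The function $|P_t-P_s|$ is the indicator of $c_t\ne c_s$. Hence

$$P_0=0,\qquad \|P_t\|^2=\mu(U_t)\le1,\qquad \|P_t-P_s\|^2\le2 .$$

Put $q_t=P_t-P_{a(t)}$. For every vector $Z$,

$$\|P_t\|^2=\|P_{a(t)}\|^2+\|P_t-Z\|^2-\|P_{a(t)}-Z\|^2+2\langle Z,q_t\rangle. \tag{1}$$

We will choose $Z$ so that the two middle terms depend only on the updates in $J_t$. We can then afford fresh samples for them.

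The routine $\mathrm{Sample}(X,\kappa)$ returns a fresh Poisson sample with density $\kappa|X|^2$. The routine $\mathrm{Norm}(X,\alpha)$ draws $S=\mathrm{Sample}(X,\ell/\alpha^2)$ and returns $\alpha\sqrt{|S|/\ell}$. If $S$ is typical, this is within $\alpha$ of $\|X\|$.

### 3.3 Levels

We maintain vectors $R_0,\dots,R_{\ell-1}$, initially zero, and write

$$Z_i=R_i+\dots+R_{\ell-1},\qquad Z_\ell=0.$$

Each $R_i$ is held by a *tracker*. A call $\mathrm{Track}(t)$ estimates $\langle R_i,q_t\rangle$ and then modifies $R_i$ by a vector that depends only on the updates in $J_t$.

Algorithm 1 evaluates Eq. 1 and resets the levels whose blocks have ended. Resetting alone could make the norms grow exponentially from level to level, and lines 4–5 prevent this. We set $E_0=0$ and $r_i=4(\ell-i)+2$.

**Algorithm 1: Step$(t)$.**

1. Set $j=\nu(t)$ and $E_t=E_{a(t)}+\mathrm{Norm}(P_t-Z_j,\theta)^2-\mathrm{Norm}(P_{a(t)}-Z_j,\theta)^2$.
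2. For $i=j,\dots,\ell-1$, call $\mathrm{Track}(t)$ for $R_i$ and add twice the answer to $E_t$.
3. Set $R_j=P_t-Z_{j+1}$, and $R_i=0$ for $i<j$. Now $Z_i=P_t$ for $i\le j$.
4. Compute $d_i=\mathrm{Norm}(Z_i-P_t,1)$ for $i=j+1,j+2,\dots$ until $d_i\le r_i$ or $i=\ell$. Set $h=i-1$.
5. If $h>j$, *shrink level $h$* and return to line 4. To shrink, set $\beta=(r_h-2)/d_h$, replace $Z_i$ by $P_t+\beta(Z_i-P_t)$ for all $i\le h$, and update $R_i=Z_i-Z_{i+1}$ accordingly.
6. Start new trackers for $R_0,\dots,R_{h^*}$, where $h^*$ is the largest value of $h$ in this step. Output $E_t$.

### 3.4 Trackers

A tracker is started with a vector $X$ at the end of some step $t_0\ge0$. It is then called in steps $t_0+1,t_0+2,\dots$ until it is replaced.

The tracker stores its vector as a sum of *parts*, $R=\rho_1+\dots+\rho_\ell$, and we write $f_m=\rho_1+\dots+\rho_m$. It also keeps a function $Q$ and samples $S_1,\dots,S_\ell$ of density $MQ$. Initially $\rho_1=X$, the other parts are zero, $Q=|X|^2$, and each $S_m$ comes from a separate call $\mathrm{Sample}(X,M)$.

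Sample $S_m$ estimates $\langle f_m,q_t\rangle$. If it disagrees with the preceding sample, we correct $\rho_m$. We will show that corrections become geometrically rarer as $m$ grows, so the last sample reveals nothing. A chain of this kind was introduced in [10].

The corrections of $\rho_m$ made during $J_t$ are collected into a vector $D_{m,t}$, called a *piece*. A piece that is too long for its number of corrections is scaled down. Below, $k_m(J)$ is the number of $t\in J$ with $g_{m,t}\neq0$, and $\mathrm{clip}$ is the projection onto $[-10\ell,10\ell]$. For $t\le t_0$ we put $g_{m,t}=0$, $D_{m,t}=0$, and $\beta_{m,t}=1$.

**Algorithm 2: Track$(t)$.**

1. Set $A_0=0$, and for $m=1,\dots,\ell$ set
$$A_m=\sum_{x\in S_m}\frac{f_m(x)\cdot q_t(x)}{M(Q(x)+\phi)}.$$
2. For each $m$, let $y_m$ be $\mathrm{clip}(A_m)-\mathrm{clip}(A_{m-1})$ rounded toward zero to a multiple of $\theta$. Let $g_{m,t}\in\{-1,0,1\}$ be its sign.
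3. For each $m$, do the following.
   - Set $D=\eta g_{m,t}q_t+\sum_{u\in\mathrm{ch}(t)}D_{m,u}$ and $\alpha=\eta\sqrt{k_m(J_t)}$.
   - Set $\beta_{m,t}=2\alpha/\max(2\alpha,\mathrm{Norm}(D,\alpha))$, or $\beta_{m,t}=1$ if $\alpha=0$.
   - Set $D_{m,t}=\beta_{m,t}D$, and add $\sum_{u\in\mathrm{ch}(t)}D_{m,u}-D_{m,t}$ to $\rho_m$.
   - For both $Y=D_{m,t}$ and $Y=\eta g_{m,t}q_t$, add $|Y|^2$ to $Q$, and add a separate $\mathrm{Sample}(Y,M)$ to each of $S_1,\dots,S_\ell$.
4. Return $y_1+\dots+y_\ell$.

The next definition describes the vectors that we will be able to sample.

**Definition 3.1.** A vector is *simple* in a block $\{s+1,\dots,s'\}$ if it is a combination of at most $\ell^7$ terms with coefficients in $[-1,1]$. Each term must be a difference $P_u-P_v$ with $s\le u,v\le s'$, or a piece $D_{m,u}$ of any tracker of this copy with $J_u$ inside the block.

## 4 Approximation guarantee

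We begin with a single tracker. An additional subscript $t$ denotes a value after step $t$, and $\rho_{m,t}=\rho_{m,t_0}$ for $t\le t_0$. By construction,

$$\rho_{m,t}=\rho_{m,t_0}-\sum_{u\in\mathrm{dec}(t)}D_{m,u}=\rho_{m,a(t)}-D_{m,t}.$$

Thus $f_{m,t}$ is a signed sum of at most $\ell^2$ vectors, each of which has contributed its squared length to $Q_t$. The Cauchy–Schwarz inequality gives

$$|f_{m,t}|\le\ell\sqrt{Q_t}. \tag{2}$$

Define the *noise* by $\zeta_{0,t}=0$ and

$$\zeta_{m,t}=A_{m,t}-\int f_{m,t-1}\cdot q_t\,\frac{Q_{t-1}}{Q_{t-1}+\phi}\,d\mu .$$

Since $\phi\sqrt Q/(Q+\phi)\le\sqrt\phi/2$ and $\int|q_t|\,d\mu\le2$, Eq. 2 implies

$$\big|A_{m,t}-\zeta_{m,t}-\langle f_{m,t-1},q_t\rangle\big|\le\ell\sqrt\phi=\eta. \tag{3}$$

Fix a step $T$. Write $k_m=k_m(\{1,\dots,T\})$, with $k_0=k_{\ell+1}=0$. Let $w_{m,t}\in(0,1]$ be the product of $\beta_{m,u}$ over all $u\le T$ with $t\in J_u$.

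The first lemma shows that scaling keeps the pieces short and preserves the progress made by the corrections.

**Lemma 4.1.** Assume that the promise holds and that the tracker's calls of Norm use typical samples, up to step $T$. Then $\|D_{m,t}\|^2\le9\eta^2k_m(J_t)$ for all $t\le T$, and

$$\|\rho_{m,T}\|^2+\eta^2k_m\le\|\rho_{m,t_0}\|^2+2\sum_{t_0<t\le T}w_{m,t}\,\eta g_{m,t}\,(\zeta_{m,t}-\zeta_{m-1,t}).$$

*Proof.* We drop the index $m$ and write $\xi_t=\zeta_{m,t}-\zeta_{m-1,t}$.

Consider $D$, $\alpha$, and $\beta=\beta_t$ in step $t$. If $\alpha=0$, then $D=0$. Otherwise, let $N$ be the output of Norm, so that $|N-\|D\||\le\alpha$. If $N\le2\alpha$, then $\beta=1$ and $\|D\|\le3\alpha$. If $N>2\alpha$, then $N/2\le\|D\|\le3N/2$, and so $\alpha\le\beta\|D\|\le3\alpha$. This proves the first claim. It also shows that

$$\beta=1\quad\text{or}\quad\beta\|D\|^2\ge\alpha^2. \tag{4}$$

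Suppose $g_t\ne0$. Clipping is monotone and does not increase distances, so $g_t(A_m-A_{m-1})\ge\theta=4\eta$. By Eq. 3, $g_t\langle\rho_{t-1},q_t\rangle\ge2\eta-g_t\xi_t$. Together with $\|q_t\|^2\le2$ this gives

$$\|\rho_{t-1}\|^2-\|\rho_{t-1}-\eta g_tq_t\|^2\ge\eta^2g_t^2-2\eta g_t\xi_t, \tag{5}$$

which also holds when $g_t=0$.

Define $\Xi_t=\beta_t\big(2\eta g_t\xi_t+\sum_{u\in\mathrm{ch}(t)}\Xi_u\big)$, with $\Xi_t=0$ for $t\le t_0$. We prove by induction that

$$\|\rho_{a(t)}\|^2-\|\rho_t\|^2\ge\eta^2k(J_t)-\Xi_t. \tag{6}$$

Write $\rho=\rho_{a(t)}$ and note that $\rho-D=\rho_{t-1}-\eta g_tq_t$. Adding Eq. 5 to Eq. 6 for all $u\in\mathrm{ch}(t)$ gives $\|\rho\|^2-\|\rho-D\|^2\ge\alpha^2-\Xi_t/\beta$. By Eq. 4,

$$\begin{aligned}\|\rho\|^2-\|\rho-\beta D\|^2&=\beta\big(\|\rho\|^2-\|\rho-D\|^2\big)+(1-\beta)\beta\|D\|^2\\&\ge\beta\alpha^2-\Xi_t+(1-\beta)\alpha^2,\end{aligned}$$

which is Eq. 6. The second claim follows by summing Eq. 6 over $\mathrm{dec}(T)$ and expanding the recursion for $\Xi$. ∎

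We say that a tracker is *regular* up to $T$ if its starting vector is simple and, for all $m$ and $t\le T$, we have $\|q_t\|^2\le2$ and $\|D_{m,t}\|^2\le9\eta^2k_m(J_t)$.

The next proposition bounds the noise of a sample by the number of corrections in which the sample took part. It is the step that deals with adaptivity, and its proof is in the Appendix.

**Proposition 4.1.** Let $\gamma=10^{-6}\ell^{-8}$. Number the trackers of all copies in the order in which they are started, and fix one number. With probability $1-O((n+\ell)e^{-\ell})$, the following holds for every $T$ up to which this tracker is regular.

(a) For all $m,m'\in\{1,\dots,\ell\}$ with $m'\in\{m,m+1\}$,

$$\Big|\sum_{t_0<t\le T}w_{m',t}\,\eta g_{m',t}\,\zeta_{m,t}\Big|\le\gamma\eta^2(k_m+k_{m+1}).$$

(b) If $g_{\ell,t}=0$ for all $t<T$, then $|\zeta_{\ell,T}|\le\eta$.

A *failure* is a violation of (a) or (b), or an atypical sample. The latter includes the intermediate samples of Section 5. We can now state the guarantee.

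**Proposition 4.2.** With probability at least $1-\delta$ there is no failure. In that case every reported estimate has error at most $\epsilon\mu(U)$.

The proof uses two lemmas, one for the trackers and one for the levels. Both assume that the promise has held and that no failure has occurred so far.

**Lemma 4.2.** Suppose that a tracker is started with a simple vector $X$ with $\|X\|\le5\ell$. Then after each step,

$$k_m\le K:=50\ell^2/\eta^2\ \text{ for all } m,\qquad \|R\|^2\le\|X\|^2+\frac1{4\ell}.$$

Moreover, $\mathrm{Track}(t)$ returns $\langle R,q_t\rangle$ with error at most $2\ell\theta$, where $R$ is the vector before the call.

*Proof.* The tracker is regular by Lemma 4.1. That lemma and Proposition 4.1(a) give

$$\|\rho_{m,T}\|^2+\eta^2k_m\le\|\rho_{m,t_0}\|^2+2\gamma\eta^2(k_{m-1}+2k_m+k_{m+1}). \tag{7}$$

Let $K_m=\max_{m'\ge m}k_{m'}$. Eq. 7 implies $K_1\le25\ell^2/\eta^2+8\gamma K_1$, so $K_1\le K$. For $m\ge2$ the parts start at zero, so $K_m\le8\gamma K_{m-1}\le K_{m-1}/2$. Therefore $k_\ell\le K/2^{\ell-1}<1$, that is, $k_\ell=0$.

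The last term of Eq. 7 is at most $400\gamma\ell^2=(50\ell^3)^{-2}$. Summing the norms of the parts gives $\|R\|\le\|X\|+1/(50\ell^2)$, which implies the bound on $\|R\|^2$.

Since $k_\ell=0$, Proposition 4.1(b) and Eq. 3 show that $A_\ell$ is within $2\eta$ of $\langle R,q_t\rangle$. The latter has absolute value at most $10\ell$, so clipping does not increase the error. Finally, $\sum_m y_m$ is within $\ell\theta$ of $\mathrm{clip}(A_\ell)$. ∎

**Lemma 4.3.** The following statements hold.

(a) Level $i$ is shrunk fewer than $25\ell^2$ times in each level-$i$ block. Whenever its tracker is started or called, $\|R_i\|\le5\ell$.

(b) In Algorithm 1, the vectors on line 1 are simple in $J_t$, and $Z_i-P_t$ on line 4 is simple in the current level-$i$ block. The starting vector of a level-$i$ tracker is simple in the level-$(i+1)$ block containing the next step.

*Proof.* We use induction over time, up to and including the first moment when some level is shrunk for the $25\ell^2$-th time in one of its blocks. Until then, a level-$i$ block contains at most $25\ell^3$ shrinks of levels $\ge i$. It therefore uses at most $1+25\ell^3$ trackers at level $i$.

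For (b), let $s$ be the start of a level-$i$ block. After step $s$ we have $Z_i=P_s$. Between consecutive shrinks of levels $\ge i$, the vector $Z_i$ changes only through the parts of at most $\ell$ trackers. Between steps $t_1$ and $t_2$, where $s\le t_1\le t_2<s+2^i$, a part changes by

$$\sum_{u\in\mathrm{dec}(t_1)}D_{m,u}-\sum_{u\in\mathrm{dec}(t_2)}D_{m,u}.$$

The terms with $u\le s$ cancel, leaving at most $2\ell$ pieces inside the block. A shrink replaces $Z_i-P_s$ by $\beta(Z_i-P_s)+(1-\beta)(P_t-P_s)$. Hence $Z_i-P_s$ has $O(\ell^6)$ terms with coefficients in $[-1,1]$. Each vector in (b) is a signed sum of at most two such vectors and one difference of states, so it is simple.

For (a), consider a shrink of level $h$. Put $Y=Z_h-P_t$ and $Y'=Z_{h+1}-P_t$. We have $d_{h+1}\le r_{h+1}$, also when $h+1=\ell$, because $d_\ell\le\|P_t\|+1\le r_\ell$. Since $d_h>r_h$,

$$\beta\|Y\|\ge r_h-3=r_{h+1}+1\ge\|Y'\|,\qquad(1-\beta)\|Y\|\ge\frac{2}{d_h}(d_h-1)\ge1 .$$

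The shrink therefore decreases $\|R_h\|^2$ by

$$\begin{aligned}\|Y-Y'\|^2-\|\beta Y-Y'\|^2&=(1-\beta)\big((1+\beta)\|Y\|^2-2\langle Y,Y'\rangle\big)\\&\ge(1-\beta)^2\|Y\|^2\ge1 .\end{aligned}$$

It multiplies $R_i$ by $\beta$ for $i<h$ and leaves $R_i$ unchanged for $i>h$.

At the start of a level-$i$ block, either $R_i=0$, or the last execution of line 4 has shown that $\|R_i\|\le r_{i+1}+1\le4\ell$. By Lemma 4.2, the trackers increase $\|R_i\|^2$ during the block by at most $(1+25\ell^3)/(4\ell)\le7\ell^2$ in total. Thus $\|R_i\|^2$ plus the number of shrinks of level $i$ in the block is at most $23\ell^2$. This gives $\|R_i\|\le5\ell$, and the count $25\ell^2$ is never reached. ∎

*Proof of Proposition 4.2.* Consider the execution before the first failure.

Suppose that the promise has held for some copy. By Lemma 4.3, $\|Z_j\|\le5\ell^2$ on line 1, so each squared norm on that line has error at most $13\ell^2\theta$. By Lemma 4.2, line 2 adds $2\langle Z_j,q_t\rangle$ with error at most $4\ell^2\theta$. Summing Eq. 1 over $\mathrm{dec}(t)$ yields

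$$|E_t-\mu(U_t)|\le30\ell^3\theta=\epsilon/8 .$$

Next we check that $\mu(U)\le V$ whenever copy $V$ is asked. This holds for the first value of $V$. If it holds for $V$, then the promise of copy $V$ holds, and the live objects that the copy ignores have total volume at most $\epsilon V/8$. Hence $|VE-\mu(U)|\le\epsilon V/4\le V/8$.

If $E<3/8$, then $\mu(U)<V/2$, as needed for the next copy. If $E\ge3/8$, then $\mu(U)\ge V/4$, and the reported value has error at most $\epsilon\mu(U)$. Since $\mu(U)\ge v$, we ask $O(\log n)$ copies per update.

Up to the first failure, the algorithm starts at most $n\ell^{O(1)}$ trackers and calls Sample at most $n\ell^{O(1)}$ times. Each call creates at most $n\ell^{O(1)}$ intermediate samples (see Section 5), and each of these is Poisson given the history before the call. By Lemma 2.1(a) and Proposition 4.1, the probability of a failure is at most $n^2\ell^{O(1)}e^{-\ell}\le\delta$. ∎

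## 5 Drawing and maintaining the samples

It remains to implement Sample and to bound the running time. The samplers below always have the correct distribution. The time bounds assume that there is no failure.

The *size* of a block is the number of steps and updates executed in it. We write $z_t$ for the size of $J_t$.

Consider a block with start $s$ and size $z$, and a vector $X=\sum_t\alpha_tP_t$, where $t$ ranges over $s$ and the block and $\sum_t\alpha_t=0$. Simple vectors and pieces have this form. Then $X(x)=\sum_t\alpha_t\mathbf e_{c_t(x)}/\sqrt2$. The lengths and inner products of such vectors at $x$ depend only on which of the counts $c_t(x)$ are equal. It is therefore enough to know the *offsets* $c_t(x)-c_s(x)$, which cost one membership call per update in the block.

We store each piece with its list of coefficients and with pointers to the pieces from which it was formed. A piece or a simple vector can then be evaluated at a point in $\tilde O(z)$ time.

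**Proposition 5.1.** The call $\mathrm{Sample}(X,\kappa)$ takes

(a) $\tilde O(z(1+\kappa))$ time if $X=P_u-P_v$ is a difference in a block of size $z$,

(b) $\tilde O(z_t(1+\kappa\eta^2k_m(J_t)))$ time if $X$ is the piece $D_{m,t}$, before or after scaling,

(c) $\tilde O(z(1+\kappa))$ time if $X$ is simple in a block of size $z$.

*Proof.* For (a) we use the procedure of [6, 13]. The support of $X$ is covered by the objects that are live after exactly one of the steps $u$ and $v$. There are at most $z$ of them, and their union has volume at most $2$. For each of these objects in turn, erase the current sample points inside it and add a Poisson sample of density $\kappa$ on it. Every intermediate set is a Poisson sample of density $\kappa$ on the union of the objects processed so far, so it has $O(\kappa+\ell)$ points. At the end, discard the points with $c_u=c_v$.

The other two parts use the following rule. Let $X=\sum_i\alpha_iX_i$ with $|\alpha_i|\le1$, and let $p_i>0$ satisfy $\sum_ip_i\le1$. By the Cauchy–Schwarz inequality, $|X|^2\le\sum_i|X_i|^2/p_i$. We pool the samples $\mathrm{Sample}(X_i,\kappa/p_i)$ and keep each point with probability $|X|^2/\sum_i(|X_i|^2/p_i)$. The result has density $\kappa|X|^2$.

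For (b), apply the rule recursively. A piece $D_{m,u}$ has at most $\ell$ terms, namely $\eta g_{m,u}q_u$ and the pieces $D_{m,v}$ with $v\in\mathrm{ch}(u)$. We give the latter the weights

$$p_v=\frac{z_v/z_u+\ell^{-2}}{1+1/\ell},$$

and we give the first term the weight $\ell^{-2}/(1+1/\ell)$. These weights sum to at most $1$.

Let $\kappa_u$ be the rate requested from $D_{m,u}$. Then $\kappa_vz_v\le(1+1/\ell)\kappa_uz_u$ for $v\in\mathrm{ch}(u)$. The recursion has depth at most $\ell$, so $\kappa_uz_u\le3\kappa z_t$ throughout.

Every weight is at least $1/(2\ell^2)$. By Lemma 4.1, the pool at $u$ has expected size at most $18\ell^2\kappa_u\eta^2k_m(J_u)$. Each pooled point costs $\tilde O(z_u)$, and the first term is sampled by (a). The work at $u$ is thus

$$\tilde O\big(z_u+\kappa z_t\eta^2k_m(J_u)\big).$$

Over all $u\in J_t$, the sizes $z_u$ sum to at most $\ell z_t$, and the counts $k_m(J_u)$ sum to at most $\ell k_m(J_t)$. This proves (b).

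For (c), apply the rule with equal weights, and note that $\eta^2k_m\le50\ell^2$ by Lemma 4.2. ∎

**Proposition 5.2.** A level-$i$ tracker uses $\tilde O(z/\epsilon^2)$ time in total, where $z$ is the size of its level-$(i+1)$ block.

*Proof.* By Proposition 5.1, the initial samples cost $\tilde O(z/\epsilon^2)$, and the calls of Norm and Sample in step $t$ cost $\tilde O(z_t/\epsilon^2)$. The sizes $z_t$ sum to at most $\ell z$.

By Lemmas 4.1 and 4.2,

$$\int Q\,d\mu\le25\ell^2+\sum_m11\ell\eta^2k_m=O(\ell^4).$$

Each $S_m$ is pooled from $O(\ell^2K)$ typical samples of nonzero vectors. It therefore has $O(\ell^4M+\ell^3K)=\tilde O(\epsilon^{-2})$ points.

For each $x\in S_m$ we store its offsets, the value $Q(x)$, and the coordinates of $f_m(x)$ indexed by offset. For a new point we compute these in $\tilde O(z)$ time. In step $t$ we update them, and compute the contribution of $x$ to $A_m$, in $\tilde O(z_t)$ time. Each point thus costs $\tilde O(z)$ in total. ∎

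**Corollary 5.1.** With probability at least $1-\delta$, the algorithm reports all estimates in Problem 2.1 with relative error at most $\epsilon$ and uses

$$\frac{n}{\epsilon^2}\log^{O(1)}\frac{n}{\epsilon\delta}$$

time in total.

*Proof.* Proposition 4.2 gives the accuracy. For the time, we charge the work of a copy to its blocks.

Line 1 of Algorithm 1 costs $\tilde O(z_t/\epsilon^2)$ and is charged to $J_t$. An execution of line 4 that ends with the value $h$ costs $\tilde O(z)$, where $z$ is the size of the current level-$(h+1)$ block. Either a shrink of level $h$ follows, or $h=j$ and $t$ is the midpoint of that block. By Lemma 4.3, a block is charged $O(\ell^2)$ times in this way. A level-$(i+1)$ block also pays for $O(\ell^3)$ trackers of level $i$. The remaining bookkeeping takes $\tilde O(1)$ time per update, step, and shrink.

A block of size $z$ is therefore charged $\tilde O(z/\epsilon^2)$, and each step and update lies in $\ell+1$ blocks. Each original update is sent to $O(\ell)$ copies and causes $O(\ell)$ steps. The bound follows. ∎

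**Corollary 5.2.** Starting from an empty input, the following quantities can be maintained within a factor $1\pm\epsilon$ against an adaptive adversary.

(a) The number of satisfying assignments of a DNF formula on $d$ variables, and the volume of a union of axis-parallel boxes in $\mathbb R^d$, in $\tilde O(d/\epsilon^2)$ amortized time per inserted or deleted term or box.

(b) The number of nonzero entries in a product $AB$ of Boolean matrices, in $\tilde O(\epsilon^{-2})$ amortized time per changed entry.

*Proof.* In (a), each oracle call takes $O(d)$ time. In (b), the support of $AB$ is the union of the rectangles $\{i\mid A_{ik}=1\}\times\{j\mid B_{kj}=1\}$ over all $k$. Changing an entry replaces one rectangle. Persistent balanced search trees for the two sides provide the oracles for current and past rectangles in $O(\log n)$ time. ∎

## 6 Adversaries that see the oracle calls

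Problem 2.1 hides the oracle calls from the adversary. We now show that this is necessary. The bound applies in particular to an adversary that sees the entire past computation. The hard instance uses a shared core and small private parts, as in [5].

**Proposition 6.1.** Let $\epsilon\le1/10$ and $n=3p$. Suppose that an algorithm reports all estimates correctly with probability at least $9/10$ against every adversary that also sees the past oracle calls and their answers. Then some such adversary forces more than $p^2/20$ oracle calls with probability at least $1/2$.

*Proof.* Let $\Omega$ have $6p^4$ points, with the counting measure. A point is *touched* once it has appeared in an oracle call or an answer.

The adversary chooses uniformly random disjoint sets $L_0,\dots,L_p$, where $|L_0|=2p^3$ and $|L_i|=2p^2$ for $i\ge1$. It inserts $O_i=L_0\cup L_i$ for $i=1,\dots,p$. Their union has volume $4p^3$.

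It then plays $p$ rounds. In each round it picks uniformly random disjoint sets $W_1,\dots,W_p$, each consisting of $p^2$ untouched points that have never been in an object. It inserts $W=\bigcup_i W_i$, which raises the volume to $5p^3$, and then deletes $W$. It stops early if more than $p^2$ calls have been made before a round.

Let $G_r$ be the event that round $r$ takes place, and that the algorithm answers its insertion with a value of at least $4.5p^3$ after at most $p/10$ calls in that round.

*Claim:* $\Pr(G_r)\le1/5$.

At the start of round $r$, choose uniformly random sets $L_i'\subseteq L_i$ of $p^2$ untouched points, for $i\ge1$. Consider a second adversary that inserts $L'=\bigcup_i L_i'$ in this round instead of $W$. The volume then stays at $4p^3$, so an answer of at least $4.5p^3$ is wrong. Against this adversary, $G_r$ has probability at most $1/10$.

Given the history before round $r$, the joint distribution of the sets is invariant under permutations of the untouched points. Exchanging the points of $L_i'$ with those of $W_i$, for all $i$, is a bijection on each orbit of these permutations, so it preserves the distribution. We may therefore describe the second experiment as follows: $W$ is inserted, but each $O_i$ is replaced by $(O_i\setminus L_i')\cup W_i$.

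Couple the two experiments so that a call has the same answer in both, except in two cases. The first is a sample from $O_i$ that lands in the exchanged part, which has probability at most $1/p$. The second is a test of whether $x\in O_i$ for some $x\in L_i'\cup W_i$.

Condition on all the sets except for the partitions of $L'$ and $W$ into $p$ equal parts. These partitions remain uniform. The sequence of calls made in the absence of exceptions does not depend on them, so each call in this sequence is of the second kind with probability at most $1/p$. The experiments thus differ during the first $p/10$ calls with probability at most $1/10$. This proves the claim.

If the algorithm is correct throughout and makes at most $p^2/20$ calls, then at least $p/2$ of the events $G_r$ occur. By the claim and Markov's inequality, this has probability at most $2/5$. Hence the algorithm makes more calls with probability at least $9/10-2/5=1/2$. ∎

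For constant $\epsilon$, running the static algorithm [2] after every update matches this bound up to a logarithmic factor.

## 7 Related work

The static problem was solved by Karp, Luby, and Madras [2], and the matching lower bound is due to Bringmann et al. [5]. Meel, Vinodchandran, and Chakraborty [13] handled insertions in polylogarithmic time and space.

The closest work is that of Bhore et al. [6], who added deletions through a variant of the logarithmic method. Like them, we use Poisson samples, counters at the sample points, and classes of objects with similar volumes. Their estimate is read directly from samples that persist over many updates, and their analysis needs the updates to be independent of these samples. For a fixed update sequence, their algorithm has a much smaller logarithmic factor than ours.

Ben-Eliezer et al. [14] gave general methods for making estimators robust when the output changes rarely. Our union bound in the Appendix is an instance of their argument on computation paths. With deletions, the volume may change by a large factor in every update. Beimel et al. [7] handle this case through differential privacy, at the cost of a factor of about $\sqrt n$.

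Answering from a public hypothesis and correcting it only after a private test fails goes back to private multiplicative weights [15], and Eq. 5 is the usual perceptron step [16]. Gribelyuk et al. [8] applied this idea recursively over blocks of a stream to estimate the second frequency moment in polylogarithmic space. They extended it to distinct elements through an embedding into Hilbert space [9]. In [10], they and further authors obtained the optimal dependence on $\epsilon$ for the second moment and for adaptive data analysis. That paper uses a chain of samples with increasingly rare corrections, and a binary recursion in which lower levels are rescaled. Our embedding, levels, and chain are versions of these ideas. The damping rule, the sampler for pieces, and the growing samples are what we add to make them work in the oracle model.

The streaming algorithms in [8, 9, 10] take updates to single coordinates and store linear sketches. Sketches that can absorb a whole object quickly are known for boxes [17] and for convex bodies of constant dimension [6]. For these shapes, combining them with [9] may also give a robust algorithm with polynomial dependence on $1/\epsilon$. General oracles offer no such sketch. With boundedly many calls they cannot even distinguish two equal objects from two that differ on a tiny set.

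## 8 Concluding remarks

We showed that the volume of a union can be maintained against an adaptive adversary in $\tilde O(\epsilon^{-2})$ amortized time. Deletions and adaptivity together thus cost only a polylogarithmic factor over the static problem. If the adversary also sees the oracle calls, the cost per update becomes linear.

The exponent of the logarithm is large, and we have not tried to reduce it. The time bound is amortized, and the algorithm consults the oracles of deleted objects. We do not know whether either restriction can be removed.

## Appendix: Proof of Proposition 4.1

We first bound the total contribution of one sample point to the sum in part (a). Write $\bar Q_t=Q_t+\phi$. For indices $m$, $m'$ and a step $T$, put

$$\Delta_t=w_{m',t}\,\eta g_{m',t}q_t,\qquad H_t=|D_{m',t}|^2+|\eta g_{m',t}q_t|^2 .$$

Let $H(I)=\sum_{t\in I}H_t$ and $H=H(\{1,\dots,T\})$. A point that enters $S_m$ at the end of step $u\ge t_0$ contributes the value at that point of

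$$F_u=\frac1M\sum_{t=u+1}^{T}\frac{f_{m,t-1}\cdot\Delta_t}{\bar Q_{t-1}} .$$

**Lemma A.1.** If the tracker is regular up to $T$, then at every point $\bar Q_T\le2^\ell\phi$ and

$$|F_u|\le\frac{O(\ell^5)}{M}\min\Big(1,\sqrt{H/\bar Q_u}\Big).$$

*Proof.* All statements in this proof are pointwise. A piece has length at most $n\eta$, and a simple vector has length at most $\ell^7n$. Hence $\bar Q_T/\phi$ is bounded by a fixed polynomial in $n$, $\ell$, and $1/\epsilon$. This gives the first claim.

Next, $\bar Q$ cannot grow quickly. For each part $i$ we have $|D_{i,t}|^2\le\ell\big(\eta^2+\sum_{v\in\mathrm{ch}(t)}|D_{i,v}|^2\big)$. Summing over $i$ gives $Q_t-Q_{t-1}\le\ell Q_{t-1}+2\ell^2\eta^2$, and so

$$\bar Q_t\le3\ell^4\bar Q_{t-1}. \tag{8}$$

For $v\le T$, the sum $\sum_{t\in J_v}\Delta_t$ equals $D_{m',v}$ times a factor in $(0,1]$. An interval $I$ of steps splits into at most $2\ell$ blocks. A block splits into its last step and fewer than $\ell$ intervals $J_v$. The resulting sets have distinct last elements $v\in I$, and each contributes a vector of length at most $\sqrt{H_v}$. By the Cauchy–Schwarz inequality, $|\sum_{t\in I}\Delta_t|\le2\ell\sqrt{H(I)}$.

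The same bound holds for every prefix of $I$, and $1/\bar Q_{t-1}$ is non-increasing in $t$. If $\bar Q_{t-1}\ge\tau$ on $I$, summation by parts therefore gives

$$\Big|\sum_{t\in I}\frac{\Delta_t}{\bar Q_{t-1}}\Big|\le\frac{2\ell}{\tau}\sqrt{H(I)}. \tag{9}$$

Split $\{u+1,\dots,T\}$ into $O(\ell)$ intervals $I$ on which $\tau\le\bar Q_{t-1}<2\tau$, where $\tau=\bar Q_u,2\bar Q_u,4\bar Q_u,\dots$. Fix one of them.

The vector $f_{m,t-1}$ is a signed sum of the starting vector and of pieces indexed by $\mathrm{dec}(t-1)$. We have $v\in\mathrm{dec}(t-1)$ exactly when $v<t\le v+2^{\nu(v)}$. Each term $Y$ that occurs during $I$ is thus present on a subinterval $I_Y$. At most $\ell^2$ terms are present at any step, and $\sum_Y|Y|^2\le Q_{\max I-1}<2\tau$. By Eq. 9 and the Cauchy–Schwarz inequality,

$$\Big|\sum_{t\in I}\frac{f_{m,t-1}\cdot\Delta_t}{\bar Q_{t-1}}\Big|\le\frac{2\ell}\tau\sum_Y|Y|\sqrt{H(I_Y)}\le\frac{2\ell}{\tau}\sqrt{2\tau}\sqrt{\ell^2H(I)}\le3\ell^2\sqrt{\frac{H(I)}{\tau}} .$$

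We have $H(I)/\tau\le H/\bar Q_u$. By Eq. 8, we also have $H(I)\le Q_{\max I}\le6\ell^4\tau$. Summing over the $O(\ell)$ intervals proves the lemma. ∎

*Proof of Proposition 4.1.* Give a separate random seed to every call of Norm and to every sample $S_m$ of every tracker. The seed also drives the corresponding calls of the sampling oracle. Fix $m$, fix the coins of the adversary, and fix all seeds except that of $S_m$ in our tracker.

The sample $S_m$ affects the execution only through $y_m$ and $y_{m+1}$, or through $y_\ell$ alone if $m=\ell$. A *script* consists of a step $T$ and values for these numbers in all calls up to $T$. If the algorithm uses a script in place of the computed values, then the updates, vectors, and densities do not depend on the seed of $S_m$. The points added to $S_m$ in different steps $u$ then form independent Poisson samples with fixed densities $M(Q_u-Q_{u-1})$, where $Q_{t_0-1}=0$.

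The true execution agrees with the execution of its own script. It is therefore enough to take a union bound over the scripts whose executions reach step $T$ and are regular up to it.

For (a), fix such a script, and let $b=k_m+k_{m+1}$ be its number of nonzero entries. If $b=0$, the sum in (a) is zero, so assume $b\ge1$. The sum equals $\sum_{(x,u)}F_u(x)$ minus its mean, where $(x,u)$ ranges over the points of $S_m$ together with the steps in which they entered.

By Lemma A.1, $|F_u|\le B=O(\ell^5)/M$. Regularity gives $\int H\,d\mu\le11\ell\eta^2b$. Moreover,

$$\sum_u\frac{Q_u-Q_{u-1}}{\bar Q_u}\le\log\frac{\bar Q_T}{\phi}\le\ell .$$

Hence

$$\sigma^2=\sum_u\int F_u^2\,M(Q_u-Q_{u-1})\,d\mu\le\frac{O(\ell^{11})}{M}\int H\,d\mu\le\frac{O(\ell^{12})\,\eta^2b}{M}.$$

Apply Lemma 2.1(b) with $a=\gamma\eta^2b$. Since $M\eta^2=\ell^{30}$ and $\gamma^2=10^{-12}\ell^{-16}$, the exponent is $\Omega(\ell^2b)$. For large $C$, the script therefore violates (a) with probability at most $2e^{-2\ell b}$ for each $m'$.

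A nonzero entry has at most $2n$ possible positions and $40\ell/\theta$ possible values. There are thus at most $n(80n\ell/\theta)^b\le e^{\ell b}$ scripts with $b$ nonzero entries. Summing over $b$, $m$, and $m'$ gives $O(\ell e^{-\ell})$.

For (b), take $m=\ell$. The noise $\zeta_{\ell,T}$ depends only on the entries before step $T$, which are all zero. So there are at most $n$ cases, one for each $T$. By Eq. 2, each term of $A_{\ell,T}$ is at most $\ell/(2M\sqrt\phi)=\eta/(2\ell^{28})$ in absolute value. The variance is at most $\ell^2\|q_T\|^2/M\le2\eta^2/\ell^{28}$. By Lemma 2.1(b), $|\zeta_{\ell,T}|>\eta$ has probability at most $2e^{-\ell}$ in each case. ∎
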